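\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[A short proof of the hydrodynamic limit for interacting BTM]{A short proof of the hydrodynamic limit for interacting Bouchaud trap models}
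\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiarini, Floreani and Sau on partial exclusion among heavy-tailed traps in $\Z^d$. For $d\ge2$, the frequency field of this system follows the fractional kinetics equation, while its density field is frozen. For $d=1$, both fields follow the equation of the FIN diffusion. We obtain the freezing from conservation of particles and bound the fluctuations by examining a single swap. The one-dimensional case reduces to the continuity of a Brownian time change. The only non-classical input, which the original proof also uses, is the scaling limit of one walk started at the origin in $d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}
A hydrodynamic limit (HL) describes the large-scale evolution of an interacting particle system (IPS) by a partial differential equation \cite{KL}. For symmetric exclusion, the mean occupation numbers are governed by a single random walk, so one has to find the scaling limit of these means and control the fluctuations around them. Chiarini, Floreani and Sau \cite{CFS} did this in a heavy-tailed trapping environment, and thereby derived a time-fractional equation from a Markovian dynamics. This note gives a simpler proof of their theorem.

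\subsection{IPS in random environment}
The reduction to one walk was developed for exclusion with random conductances by Nagy \cite{Nagy} and Faggionato \cite{Fag}. In \cite{FJL}, heavy-tailed resistances lead to a sub-diffusive HL. Partial exclusion with random site capacities was studied in \cite{FRS}. The model of \cite{CFS} makes these capacities heavy-tailed.

\subsection{Model}
Fix $d\ge1$, $\beta\in(0,1)$ and $a\in[0,1]$. Under $\Q$, let $\alpha=(\alpha_x)_{x\in\Z^d}$ be i.i.d., with values in $\N=\{1,2,\ldots\}$ and
\begin{equation}\label{eq:tail}
\Q(\alpha_0>u)=u^{-\beta}(1+o(1))\ ,\qquad u\to\infty\ .
\end{equation}
For nearest neighbors $x\sim y$, put $\omega_{xy}:=(\alpha_x\alpha_y)^a$. The \emph{Bouchaud trap model} (BTM) is the walk $(X_t)_{t\ge0}$ which jumps from $x$ to $y\sim x$ at rate $\omega_{xy}/\alpha_x$. In the interacting system $(\eta_t)_{t\ge0}$, site $x$ holds $\eta(x)\in\{0,\ldots,\alpha_x\}$ particles, and one of them moves to $y\sim x$ at rate
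\begin{equation}\label{eq:rates}
\omega_{xy}\,\frac{\eta(x)}{\alpha_x}\Big(1-\frac{\eta(y)}{\alpha_y}\Big)\ .
\end{equation}

\subsection{Summary of main results}
On the time scale
\begin{equation}\label{eq:theta}
\theta_n:=\begin{cases}
n^{1+1/\beta}&\text{if } d=1\\
n^{2/\beta}(\log(1+n))^{1-1/\beta}&\text{if } d=2\\
n^{2/\beta}&\text{if } d\ge3\ ,
\end{cases}
\end{equation}
consider the \emph{frequency field} and the \emph{density field}
\[
\cZ^n_t:=\frac1{n^d}\sum_{x\in\Z^d}\frac{\eta_{t\theta_n}(x)}{\alpha_x}\,\delta_{x/n}\ ,\qquad
\cX^n_t:=\frac1{n^{d/\beta}}\sum_{x\in\Z^d}\eta_{t\theta_n}(x)\,\delta_{x/n}\ .
\]
For $d\ge2$, the limit of $\cZ^n_t$ solves the fractional kinetics equation, whereas $\cX^n_t$ does not evolve. For $d=1$, both fields evolve according to the Fontes--Isopi--Newman (FIN) diffusion. Theorem \ref{th:HL} below is the main theorem of \cite{CFS}, together with the quenched refinement given there. It assumes only continuity, rather than uniform continuity, of the initial profile.

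\subsection{Comparison with the literature}
The only earlier proof we know is that of \cite{CFS}, which relies on the companion paper \cite{CFS2}. None of the results of these two papers is assumed here. We keep the reduction to one walk, and make three changes.

The main one concerns the freezing of $\cX^n_t$. In \cite{CFS}, traps are split into deep and shallow ones, deep traps are shown to have shallow surroundings, and the excursions of a walk out of a deep trap are counted. This takes two tuned thresholds and separate arguments for $a=0$ and $a>0$. We count instead the particles in the set formed by a site $x$ and its neighbors. The current across the boundary of this set has a bound which \emph{does not involve $\alpha_x$}, and one integration in $\alpha_x$ finishes the proof. (For a related statement on one walk with $a=0$ and $d=2$, see \cite[\S2.2]{JLT}.)

Second, we center the fields only once, at their means. The four-term decomposition and the two-particle semigroup computation of \cite{CFS} are then replaced by the negative correlation of occupation variables. This property is classical \cite[Ch.\ VIII]{Lig}, and we check it one swap at a time, as in \cite[\S5]{BBL}.

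Third, for $d=1$ we need neither the coupling and the convergence theorems of \cite{BC05} nor prior regularity results for the FIN semigroup. We use directly the time-change idea of Stone \cite{Stone}, which was brought to trap models in \cite{FIN,BC05}.

As in \cite{CFS}, we take from \cite{BaC,Cer} the scaling limit of one BTM started at the origin in $d\ge2$ (Theorem \ref{th:one}). It is used only in \S\ref{sec:IIa}, where we pass to other starting points by the ergodic argument of \cite[\S2]{CFS2}.

\subsection{Organization of the paper}
The limiting objects and the theorem are presented in \S\ref{sec:main}, and \S\ref{sec:proof} contains the proof. Appendix \ref{sec:app} checks that the particle system is well defined and coincides with that of \cite{CFS}.

\section{Main result}\label{sec:main}
Let $\cM_v(\R^d)$ be the Polish space of locally finite measures with the vague topology, and let $\cC_c^+(\R^d)$ consist of the non-negative continuous functions with compact support. We write $\langle\nu|f\rangle:=\int f\,\dd\nu$ and $\Lambda_r:=\Z^d\cap[-r,r]^d$. The arrow $\Longrightarrow$ denotes convergence in law as $n\to\infty$. For random measures, it is equivalent to convergence in law of $\langle\,\cdot\,|f\rangle$ for each $f\in\cC_c^+(\R^d)$, and also to convergence of Laplace functionals \cite[Thm.\ 4.11]{Kal}.

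Let $\{(v_i,x_i)\}_i$ be a Poisson process on $(0,\infty)\times\R^d$ with intensity $\beta v^{-1-\beta}\dd v\,\dd x$, and set
\[
\cW:=\sum_iv_i\,\delta_{x_i}\ ,\qquad \cW^n:=\frac1{n^{d/\beta}}\sum_{x\in\Z^d}\alpha_x\,\delta_{x/n}\ .
\]
Almost surely, $\cW$ charges every non-empty open set. By \eqref{eq:tail}, $1-\E_\Q[e^{-s\alpha_0}]\sim\Gamma(1-\beta)s^\beta$ as $s\downarrow0$. Hence $\E_\Q[e^{-\langle\cW^n|f\rangle}]\to\exp(-\Gamma(1-\beta)\int f^\beta\,\dd x)$, which is the Laplace functional of $\cW$. This gives the standard limit
\begin{equation}\label{eq:W}
\cW^n\Longrightarrow\cW\quad\text{in }\cM_v(\R^d)\ .
\end{equation}

\subsection{BTM and its scaling limits}
Write $\mathbf P^\alpha_x$ and $\mathbf E^\alpha_x$ for the law and expectation of the BTM started at $x$, and put $P^n_tg(x/n):=\mathbf E^\alpha_x[g(X_{t\theta_n}/n)]$. Let $B$ be a Brownian motion in $\R^d$ with generator $\Delta$ and $B(0)=0$, independent of the environment. For a non-decreasing function $\psi$, let $\psi^{-1}(t):=\inf\{s\ge0:\psi(s)>t\}$.

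For $d\ge2$, the \emph{fractional kinetics process} is $FK_\beta(t):=B(V^{-1}(t))$, where $V$ is an independent subordinator with Laplace exponent $\lambda^\beta$. Its paths are continuous.

\begin{theorem}[{\cite[Thm.\ 1.3]{BaC} for $d\ge3$; \cite[Thm.\ 1.2]{Cer} for $d=2$}]\label{th:one}
Let $d\ge2$. There is a deterministic $\kappa>0$ such that, for $\Q$-a.e.\ $\alpha$, the process $(X_{t\theta_n}/n)_{t\ge0}$ under $\mathbf P^\alpha_0$ converges in law to $(FK_\beta(\kappa t))_{t\ge0}$ in the Skorokhod $J_1$ topology.
\end{theorem}
By self-similarity, the constant multiple of $FK_\beta$ appearing in these references can be written as a linear change of time, as above.

For $d=1$, let $\ell(s,y)$ be the occupation density of $B$. Almost surely, $\ell$ is jointly continuous, $\ell(s,\cdot)$ has compact support and integral $s$, and $\ell(s,y)\uparrow\infty$ as $s\uparrow\infty$ for every $y$; see \cite[Ch.\ VI]{RY}. Given a non-zero $m\in\cM_v(\R)$, an increasing homeomorphism $\sigma$ of $\R$ and $z\in\R$, define
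\begin{equation}\label{eq:Y}
\psi(s):=\int\ell\big(s,\sigma(y)-\sigma(z)\big)\,m(\dd y)\ ,\qquad
Y^{m,\sigma}_z(t):=\sigma^{-1}\big(\sigma(z)+B(\psi^{-1}(t))\big)\ .
\end{equation}
The \emph{FIN diffusion} started at $z$ is $Y^{\cW,\id}_z$. The same formula gives the classical representation of birth-and-death chains (\cite[\S3]{Stone}; see also \cite[Prop.\ 2.1]{BC05}, where $B$ has generator $\frac12\Delta$). Namely, if $m=\sum_{x\in\Z}m_x\delta_{x/n}$ with all $m_x>0$, then $Y^{m,\sigma}_z$, for $z\in\Z/n$, is the nearest-neighbor walk on $\Z/n$ started at $z$ with jump rates
\begin{equation}\label{eq:BD}
x/n\longrightarrow y/n\quad\text{at rate}\quad\frac1{m_x\,|\sigma(y/n)-\sigma(x/n)|}\ ,\qquad y\sim x\ .
\end{equation}

With $E$ denoting expectation over $B$ and $V$ only, set, for bounded continuous $g$,
\[
\cP_tg(z):=\begin{cases}
E[g(z+FK_\beta(t))]&\text{if } d\ge2\\
E[g(Y^{\cW,\id}_z(t))]&\text{if } d=1\ .
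\end{cases}
\]
These are the usual stochastic solutions of $\partial_t^\beta g_t=\Delta g_t$ (with the Caputo derivative) and of $\partial_tg_t=\frac{\partial}{\partial\cW}\frac{\partial}{\partial x}g_t$, respectively; see \cite{BC06}.

\subsection{Interacting particle system}\label{sec:IPS}
We use the ladder form of the stirring construction, as in \cite{FRS} and \cite[App.\ A]{CFS}. Give site $x$ the \emph{slots} $(x,1),\ldots,(x,\alpha_x)$, each holding $\zeta(x,i)\in\{0,1\}$ particles. Every unordered pair of slots at neighboring sites $x,y$ carries an independent Poisson clock of rate $\omega_{xy}/(\alpha_x\alpha_y)$. When a clock rings, its two slots swap contents. Then $\eta_t(x):=\sum_i\zeta_t(x,i)$ has the rates \eqref{eq:rates}. The clocks across the edge $\{x,y\}$ have total rate $\omega_{xy}$.

Trace the content of a slot backwards in time through the swaps. Its site moves from $x$ to $y\sim x$ at rate $\alpha_y\cdot\omega_{xy}/(\alpha_x\alpha_y)=\omega_{xy}/\alpha_x$, so it performs a BTM. For $\Q$-a.e.\ $\alpha$, this walk does not explode (Appendix \ref{sec:app}). The traced path thus reaches time $0$, and $\zeta_t(x,i)$ is defined as the initial content of the slot it reaches.

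Since this path is finite, $\zeta_t(x,i)$ is unaffected, for all large $k$, by switching off the clocks which involve a site outside $\Lambda_k$. Therefore, \emph{in bounding expectations of finitely many occupation variables at fixed times, we may assume that only finitely many clocks run}. We write $\P^\alpha$ and $\E^\alpha$ for the law and expectation of the system given $\alpha$.

\subsection{Hydrodynamic limit}
Let $\kappa$ be as in Theorem \ref{th:one} if $d\ge2$, and let $\kappa:=\E_\Q[\alpha_0^{-a}]^{-2}$ if $d=1$.

\begin{theorem}[Hydrodynamic limit]\label{th:HL}
Let $\rho_0:\R^d\to[0,1]$ be continuous, and put $\rho_t:=\cP_{\kappa t}\rho_0$. Start the $n$-th system from $\mu_n:=\bigotimes_{x\in\Z^d}\mathrm{Bin}(\alpha_x,\rho_0(x/n))$. Under the joint law of the environment and the particles, for every $t\ge0$, the following limits hold in $\cM_v(\R^d)$:
\begin{align}
\cZ^n_t&\Longrightarrow\rho_t\,\Leb\quad\text{and}\quad\cX^n_t\Longrightarrow\rho_0\,\cW\qquad\text{if } d\ge2\ ,\label{eq:HL2}\\
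\cZ^n_t&\Longrightarrow\rho_t\,\Leb\quad\text{and}\quad\cX^n_t\Longrightarrow\rho_t\,\cW\qquad\text{if } d=1\ .\label{eq:HL1}
\end{align}
Moreover, if $d\ge2$, then for $\Q$-a.e.\ $\alpha$, all $t\ge0$ and all $f\in\cC_c^+(\R^d)$,
\begin{equation}\label{eq:quenched}
\langle\cZ^n_t|f\rangle\longrightarrow\langle\rho_t\,\Leb|f\rangle\quad\text{in $\P^\alpha$-probability}\ .
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{th:HL}}\label{sec:proof}
We realize $\mu_n$ by filling the slots independently, each slot at $x$ with probability $\rho_0(x/n)$. Backward tracing gives $\E^\alpha[\eta_{t\theta_n}(x)]=\alpha_x\,P^n_t\rho_0(x/n)$. Hence, for $f\in\cC_c^+(\R^d)$,
\begin{equation}\label{eq:means}
\E^\alpha\langle\cZ^n_t|f\rangle=\frac1{n^d}\sum_{x\in\Z^d}f(x/n)\,P^n_t\rho_0(x/n)\ ,\qquad
\E^\alpha\langle\cX^n_t|f\rangle=\langle\cW^n|f\,P^n_t\rho_0\rangle\ .
\end{equation}
We prove four claims, numbered in parallel with those of \cite{CFS}.

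\smallskip\noindent\textbf{Part I.} The quenched variance of $\langle\cZ^n_t|f\rangle$ tends to $0$ for $\Q$-a.e.\ $\alpha$ and all $t,f$. That of $\langle\cX^n_t|f\rangle$ tends to $0$ in $\Q$-probability.

\smallskip\noindent\textbf{Part II(a).} If $d\ge2$, then $\E^\alpha\langle\cZ^n_t|f\rangle\to\langle\rho_t\,\Leb|f\rangle$ for $\Q$-a.e.\ $\alpha$ and all $t,f$.

\smallskip\noindent\textbf{Part II(b).} If $d\ge2$, then $\E^\alpha|\langle\cX^n_t|f\rangle-\langle\cX^n_0|f\rangle|\to0$ in $\Q$-probability.

\smallskip\noindent\textbf{Part II(c).} If $d=1$, the two means in \eqref{eq:means} converge in law to $\langle\rho_t\,\Leb|f\rangle$ and $\langle\rho_t\cW|f\rangle$.

\smallskip
These claims imply the theorem. Indeed, by Part I and Chebyshev's inequality given $\alpha$, each field may be replaced by its quenched mean. Part II(a) then gives \eqref{eq:quenched}, hence the first limit in \eqref{eq:HL2}, and Part II(c) gives \eqref{eq:HL1}. By Part II(b), the second limit in \eqref{eq:HL2} needs checking only at $t=0$. There the mean is $\langle\cW^n|f\rho_0\rangle$, and \eqref{eq:W} applies.

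We shall twice use an elementary fact about real functions $h_n,h$ on a closed subset of a Euclidean space:
\begin{equation}\label{eq:CC}
\begin{gathered}
\text{if $h_n(z_n)\to h(z)$ whenever $z_n\to z$,}\\
\text{then $h$ is continuous and $h_n\to h$ locally uniformly.}
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{th:HL}. Part I}
\begin{lemma}\label{le:cov}
If the variables $\zeta_0(u)$ are independent, then $\Cov^\alpha(\zeta_s(u),\zeta_s(v))\le0$ for all $s\ge0$ and all slots $u\ne v$.
\end{lemma}
\begin{proof}
We may assume that only finitely many clocks run. The property that all pair covariances are non-positive holds initially and passes to limits. By the Lie--Trotter product formula, it suffices to show that it is preserved by running one clock, say that of $\{u,v\}$, for a fixed time. This swaps $\zeta(u)$ and $\zeta(v)$ with some probability $p$, independently of $\zeta$.

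For $w\notin\{u,v\}$, the new covariances of $\zeta(w)$ with $\zeta(u)$ and with $\zeta(v)$ are convex combinations of the old ones. The product $\zeta(u)\zeta(v)$ does not change, while the product of the two means increases by $p(1-p)(\E^\alpha[\zeta(u)-\zeta(v)])^2$. So $\Cov^\alpha(\zeta(u),\zeta(v))$ does not increase. All other covariances are unchanged.
\end{proof}
Each slot has variance at most $1$. The lemma thus gives $\Var^\alpha(\sum_x\varphi(x)\eta_s(x))\le\sum_x\alpha_x\varphi(x)^2$ for every finitely supported $\varphi\ge0$. Since $\alpha_x\ge1$, we get
\[
\Var^\alpha\langle\cZ^n_t|f\rangle\le n^{-2d}\sum_{x\in\Z^d}f(x/n)^2=O(n^{-d})\ ,\qquad
\Var^\alpha\langle\cX^n_t|f\rangle\le n^{-d/\beta}\langle\cW^n|f^2\rangle\ .
\]
The variables $\langle\cW^n|f^2\rangle$ are tight by \eqref{eq:W}, and Part I follows.

\subsection{Proof of Theorem \ref{th:HL}. Part II(a)}\label{sec:IIa}
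For $L\in\N$, set
\[
\varepsilon_n(\alpha):=\sup_{t\in[0,L],\ z\in[-L,L]^d}\big|\mathbf E^\alpha_0[\rho_0(z+X_{t\theta_n}/n)]-\rho_t(z)\big|\le1\ .
\]
By Theorem \ref{th:one} and the continuity of $FK_\beta$, for $\Q$-a.e.\ $\alpha$ we have $z_n+X_{t_n\theta_n}/n\Longrightarrow z+FK_\beta(\kappa t)$ whenever $(t_n,z_n)\to(t,z)$. By \eqref{eq:CC}, $\rho_t$ is continuous and $\varepsilon_n\to0$, $\Q$-a.s.

Let $(\tau_x\alpha)_y:=\alpha_{x+y}$. Translating the walk gives
\[
|P^n_t\rho_0(x/n)-\rho_t(x/n)|\le\varepsilon_n(\tau_x\alpha)\ ,\qquad t\le L\ ,\ x\in\Lambda_{Ln}\ .
\]
The ergodic theorem, applied to $\sup_{j\ge k}\varepsilon_j$, shows that, $\Q$-a.s.\ and for all $k$,
\[
\limsup_{n\to\infty}\frac1{|\Lambda_{Ln}|}\sum_{x\in\Lambda_{Ln}}\varepsilon_n(\tau_x\alpha)\le\E_\Q\Big[\sup_{j\ge k}\varepsilon_j\Big]\ .
\]
The right-hand side vanishes as $k\to\infty$. So, outside one null set for all $L\in\N$, we may replace $P^n_t\rho_0$ by $\rho_t$ in the first formula of \eqref{eq:means}. What remains is a Riemann sum for $\int f\rho_t\,\dd x$.

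\subsection{Proof of Theorem \ref{th:HL}. Part II(b)}
For $d\ge2$, \eqref{eq:theta} gives $\theta_n=o(n^{d/\beta})$. Part II(b) is therefore the case $T_n=t\theta_n$ of the next result.

\begin{proposition}\label{pr:frozen}
Let $0\le T_n=o(n^{d/\beta})$ and $L\in\N$. For arbitrary initial distributions,
\[
D_n:=\frac1{n^{d/\beta}}\sum_{x\in\Lambda_{Ln}}\E^\alpha|\eta_{T_n}(x)-\eta_0(x)|\longrightarrow0\quad\text{in $\Q$-probability}\ .
\]
\end{proposition}
\begin{proof}
Define
\[
H_x:=\sum_{y\sim x}\ \sum_{z\sim y,\ z\ne x}\alpha_y\alpha_z\ ,
\]
which is finite and \emph{independent of $\alpha_x$}. Consider the total number of particles at $x$ and its neighbors. It changes only when a clock rings across an edge $\{y,z\}$ with $y\sim x$ and $z\ne x$, and then by at most one. These clocks have total rate at most $H_x$, because $\omega_{yz}\le\alpha_y\alpha_z$. Moreover, the neighbors of $x$ together hold between $0$ and $\sum_{y\sim x}\alpha_y\le H_x$ particles. Since also $0\le\eta(x)\le\alpha_x$, we obtain
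\begin{equation}\label{eq:flux}
\E^\alpha|\eta_T(x)-\eta_0(x)|\le\alpha_x\wedge\big((1+T)H_x\big)\ ,\qquad T\ge0\ .
\end{equation}

Put $b_n:=n^{d/\beta}$ and $\gamma_n:=1\wedge((1+T_n)H_0/b_n)$. Then $\gamma_n$ is independent of $\alpha_0$ and tends to $0$. By \eqref{eq:tail}, there is $C$ such that $\Q(\alpha_0>u)\le Cu^{-\beta}$ for all $u>0$. We use the subadditivity of $r\mapsto1\wedge r$, then \eqref{eq:flux} and stationarity, and finally integrate over $\alpha_0$:
\[
\E_\Q[1\wedge D_n]\le|\Lambda_{Ln}|\,\E_\Q\Big[\frac{\alpha_0}{b_n}\wedge\gamma_n\Big]
=|\Lambda_{Ln}|\,\E_\Q\Big[\int_0^{\gamma_n}\Q(\alpha_0>b_nu)\,\dd u\Big]
\le\frac{C(2L+1)^d}{1-\beta}\,\E_\Q\big[\gamma_n^{1-\beta}\big]\ .
\]
The last expectation tends to $0$ by bounded convergence.
\end{proof}

\subsection{Proof of Theorem \ref{th:HL}. Part II(c)}
We first show that \eqref{eq:Y} is continuous in its data.

\begin{lemma}\label{le:Y}
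Let $m_n$ and $\sigma_n$ be deterministic and as in \eqref{eq:Y}. Suppose that $m_n\to m$ vaguely, $\sigma_n\to\id$ locally uniformly, and $z_n\to z$. If $m$ charges every open interval, then $Y^{m_n,\sigma_n}_{z_n}(t)\to Y^{m,\id}_z(t)$ almost surely, for every $t\ge0$.
\end{lemma}
\begin{proof}
Let $\psi_n$ and $\psi$ be the corresponding functions in \eqref{eq:Y}. For each $s$, the continuous functions $y\mapsto\ell(s,\sigma_n(y)-\sigma_n(z_n))$ are supported in a common compact set, and they converge uniformly to $y\mapsto\ell(s,y-z)$. Hence $\psi_n(s)\to\psi(s)$.

For $s<s'$, the function $\ell(s',\cdot)-\ell(s,\cdot)$ is continuous and non-negative, with integral $s'-s$. It is thus positive on an interval, so $\psi(s')>\psi(s)$. Pointwise convergence of non-decreasing functions to a strictly increasing, unbounded limit gives $\psi_n^{-1}(t)\to\psi^{-1}(t)$. We conclude because $B$ is continuous and $\sigma_n^{-1}\to\id$ locally uniformly.
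\end{proof}

Now define
\[
\sigma_n(y):=\frac\kappa n\int_0^{ny}\frac{\dd r}{\omega_{\lfloor r\rfloor,\lfloor r\rfloor+1}}\ ,\qquad
h_n(z):=E\big[\rho_0\big(Y^{\cW^n,\sigma_n}_z(\kappa t)\big)\big]\ ,\qquad y,z\in\R\ .
\]
Since $\kappa\,\E_\Q[1/\omega_{0,1}]=1$, the ergodic theorem shows that, $\Q$-a.s., the $\sigma_n$ are homeomorphisms of $\R$ converging locally uniformly to $\id$. For the pair $(\cW^n,\sigma_n)$, the rate in \eqref{eq:BD} is
\[
\frac{n^{1/\beta}}{\alpha_x}\cdot\frac{n\,\omega_{xy}}\kappa=\frac{\theta_n}\kappa\cdot\frac{\omega_{xy}}{\alpha_x}\ .
\]
Therefore $h_n=P^n_t\rho_0$ on $\Z/n$, and both means in \eqref{eq:means} are functions of $(\cW^n,\sigma_n)$.

By \eqref{eq:W}, $(\cW^n,\sigma_n)\Longrightarrow(\cW,\id)$ in $\cM_v(\R)\times\cC(\R)$, where $\cC(\R)$ carries the locally uniform topology. By Skorokhod's representation theorem, we may assume that this convergence is almost sure. Fix a realization. Lemma \ref{le:Y} and bounded convergence give $h_n(z_n)\to\rho_t(z)$ whenever $z_n\to z$. By \eqref{eq:CC}, $\rho_t$ is continuous and $h_n\to\rho_t$ locally uniformly. Consequently,
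\[
\frac1n\sum_{x\in\Z}f(x/n)\,h_n(x/n)\longrightarrow\int f\rho_t\,\dd x\ ,\qquad
\langle\cW^n|fh_n\rangle\longrightarrow\langle\cW|f\rho_t\rangle\ .
\]
This proves Part II(c), and with it Theorem \ref{th:HL}.\qed

\appendix
\section{Construction of the infinite particle system}\label{sec:app}
We include, for completeness, two known facts behind \S\ref{sec:IPS}.

\subsection*{Non-explosion}
The BTM leaves $x$ at rate at most $R_x:=\sum_{y\sim x}\alpha_y$. The field $(R_x)_x$ has finite range of dependence. So, for $M$ large, a Peierls bound shows that $\{x:R_x>M\}$ has $\Q$-a.s.\ only finite components. A path with infinitely many jumps either visits $\{x:R_x\le M\}$ infinitely often, or eventually stays in one of these components. In both cases, infinitely many holding times have uniformly bounded rates, and their sum is a.s.\ infinite.

\subsection*{Duality}
In \cite{CFS}, the process is characterized by the identities
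\[
\E^\alpha_\eta[D(\xi,\eta_t)]=\E^\alpha_\xi[D(\xi_t,\eta)]\ ,\qquad
D(\xi,\eta):=\prod_{x\in\Z^d}\binom{\eta(x)}{\xi(x)}\Big/\binom{\alpha_x}{\xi(x)}\ ,
\]
for all configurations $\eta$ and all finite configurations $\xi$. To verify them, place the $\eta(x)$ particles uniformly among the slots of $x$, independently over $x$. Fix a set of slots, $\xi(x)$ of them at each $x$. The probability that they are all occupied is $D(\xi,\eta)$.

The law of the clocks is invariant under permuting slots within sites. Hence the placement remains uniform at time $t$ given $\eta_t$, and the chosen slots are all occupied at time $t$ with probability $\E^\alpha_\eta[D(\xi,\eta_t)]$. Traced backwards, the chosen slots evolve as the finite system started from $\xi$. The same probability thus equals $\E^\alpha_\xi[D(\xi_t,\eta)]$.

\end{document}
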